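\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\ee}{\mathbf e}
\newcommand{\hh}{\mathbf h}
\newcommand{\g}{\mathfrak g}
\newcommand{\te}{\mathfrak t}
\newcommand{\el}{\mathfrak l}
\newcommand{\es}{\mathfrak s}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{{\bullet}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newenvironment{basis}{\[\begin{array}{r@{\;=\;}l@{\qquad}l}}{\end{array}\]}
\newcommand{\Row}[1]{\par\smallskip\noindent\textbf{Row #1.} }

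\begin{document}

\title[Wonderful nilpotent pairs in all types]
{Wonderful distinguished nilpotent pairs and Panyushev's conjecture in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every semisimple Lie algebra, all nilpotent pairs for which
the positive quadrant of the centralizer has dimension equal to the rank.
This extends a theorem of Yu on distinguished pairs in classical Lie algebras,
and gives a classification of wonderful distinguished pairs by labelled Dynkin
diagrams. There are $4$, $22$, $106$, $239$ and $523$ orbits of integral ones
in types $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$. As a corollary, Panyushev's
conjecture that distinguished pairs are wonderful holds exactly in types
$A$, $B$, $C$ and $G_2$.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\g$ is a semisimple Lie algebra, the ground field is algebraically
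closed of characteristic zero, and conjugacy refers to the adjoint group.
Following Ginzburg \cite{G}, we call $\ee=(e_1,e_2)$ a nilpotent pair if
$[e_1,e_2]=0$ and $[h_i,e_j]=\delta_{ij}e_j$ for some commuting semisimple
elements $h_1,h_2$ with rational eigenvalues. The centralizer $Z(\ee)$ is then
bigraded by $\hh=(h_1,h_2)$. Ginzburg proved that for a principal pair, that is,
when $\dim Z(\ee)=\rk\g$, all its degrees are pairs of non-negative integers.
He also defined the larger class of distinguished pairs, which Elashvili and
Panyushev \cite{EP} studied in the classical Lie algebras.

Panyushev \cite{P1} singled out the wonderful pairs, which include the principal
pairs and the almost principal pairs of \cite{P2}. A distinguished pair is
wonderful when the part of $Z(\ee)$ of non-negative integral degrees has
dimension $\rk\g$, and he conjectured that this always happens (see \cite{Y}).
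Yu \cite{Y} treated the classical case by means of skew diagrams. His Theorem~5.1
bounds the dimension of the positive quadrant of $Z(\ee)$ below by $\rk\g$ and
describes the cases of equality. His Corollary~5.3 shows that the conjecture
is true in types $A$, $B$, $C$ and false in type $D$. The method rests on the
natural representation and does not reach the exceptional algebras.

In this paper we remove both hypotheses from Yu's theorem: the Lie algebra need
not be classical, and the pair need not be distinguished. The cases of equality
are given by an explicit list of labelled Dynkin diagrams. In type $E$ the list
consists of one easily described family, which we call split, and of $6$, $25$
and $58$ further labellings in ranks $6$, $7$ and $8$. It follows that
Panyushev's conjecture holds in $G_2$ and fails in the other four exceptional
types. In particular it fails in $F_4$, whose diagram has no branch node.

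Our main tool is a numerical criterion valid in all types. It compares the number
of roots in the open positive quadrant with the relative position of two
filtrations of a Cartan subalgebra. These filtrations go back to Kostant
\cite{K} and Brylinski \cite{B}, and were applied to nilpotent pairs in
\cite{G,P1}. The lexicographic choice of simple roots and the regularity of
$e_1$ in the centralizer of $h_2$ also come from \cite{G,P1}. We use Yu's theorem
in types $A$, $B$ and $C$. The finite verifications in type $E$ are root counts
and evaluations of linear forms, and we give the data needed to repeat them by
hand. We do not compute the dimension of the quadrant when it exceeds the rank.

Section 1 contains two general lemmas. Labelled diagrams are introduced in
Section~2, and the criterion is proved in Section~3. Section~4 deals with types
$D$, $G_2$ and $F_4$, and Sections 5 and 6 with type $E$. The main theorem and
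the answer to the conjecture are in Section~7.

\section{Generalities on nilpotent pairs}

A pair $\hh$ as above is a \textbf{characteristic} of $\ee$ if $h_1,h_2$ are
orthogonal to $Z(\ee)$ for the Killing form. We use the following results of
\cite[1.4, 1.5, 1.9]{P1}.
\begin{itemize}
\item A characteristic exists, and is unique up to conjugation by the
stabilizer of $\ee$.
\item If $Z(\hh)\cap Z(\ee)=0$, then $\hh$ is a characteristic and $Z(\ee)$ has no
non-zero semisimple element.
\item If $\hh$ is a characteristic and $h_1\in[e_1,\g]$, then $(e_1,2h_1)$ and
$(e_2,2h_2)$ extend to commuting, possibly zero, $\mathfrak{sl}_2$-triples.
\end{itemize}

From now on $\hh$ is a characteristic. Let $\g_{p,q}$ and $Z_{p,q}(\ee)$ be its
eigenspaces in $\g$ and $Z(\ee)$, and let $n_{p,q}=\dim\g_{p,q}$. With
$\N=\{0,1,\dots\}$, put
\[
Z_+(\ee)=\bigoplus_{p,q\ge0}Z_{p,q}(\ee),\qquad
Z_\N(\ee)=\bigoplus_{p,q\in\N}Z_{p,q}(\ee),\qquad
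\g_{\rm int}=\bigoplus_{p,q\in\Z}\g_{p,q}.
\]

\begin{Definition}
The pair $\ee$ is \textbf{integral} if $\g_{\rm int}=\g$. It is
\textbf{distinguished} if $\g_{0,0}$ is a Cartan subalgebra and $Z(\ee)$ has no
non-zero semisimple element. A distinguished pair is \textbf{wonderful} if
$\dim Z_\N(\ee)=\rk\g$.
\end{Definition}

These properties can be tested on each simple ideal.

\begin{Theorem}[{\cite[Corollary 5.3]{Y}}]\label{Yu}
In types $A$, $B$ and $C$, every distinguished pair is wonderful.
\end{Theorem}

The next lemma is an elementary relative of the block decomposition theorem of
\cite{CO}. We shall apply it to $\bigoplus_{p,q\in\N}\g_{p,q}$, with
$x=\ad e_1$ and $y=\ad e_2$.

\begin{Lemma}\label{socle}
Let $W=\bigoplus_{p,q\in\N}W_{p,q}$ be finite dimensional, with commuting operators
$x,y$ of degrees $(1,0)$, $(0,1)$. Put $K=\ker x$. Then
$\dim(K\cap\ker y)\ge\dim W_{0,0}$, and the following are equivalent:
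\begin{itemize}
\item[a)] equality holds;
\item[b)] all the maps $x:W_{p,0}\to W_{p+1,0}$ and $y:K_{p,q}\to K_{p,q+1}$ are onto;
\item[c)] $W_{0,0}$ generates $W$, and the spaces
$F_{p,q}=W_{0,0}\cap\ker x^py^q$ satisfy $F_{p,q}=F_{p,0}+F_{0,q}$.
\end{itemize}
\end{Lemma}

\begin{proof}
In a sequence of linear maps $E_0\to E_1\to\dots\to0$, the total dimension of the
kernels is $\dim E_0$ plus that of the cokernels. Hence
$\dim(K\cap\ker y)\ge\sum_p\dim K_{p,0}\ge\dim W_{0,0}$, and a) is equivalent to b).

Assume b), and suppose that $x:W_{p,q}\to W_{p+1,q}$ is onto for a given $q$ and
all $p$. We show by descending induction on $p$ that $W_{p,q+1}=yW_{p,q}$.
For $w\in W_{p,q+1}$ we can write $xw=yxw'$ with $w'\in W_{p,q}$, and then
$w-yw'\in K_{p,q+1}=yK_{p,q}$. It follows that $x$ is onto in row $q+1$ as well.
By induction on $q$, the space $W_{0,0}$ generates $W$.

When $W_{0,0}$ generates $W$, we have $K_{p,q}\simeq F_{p+1,q}/F_{p,q}$. Thus b)
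says that $F_{p+1,q+1}=F_{p+1,q}+F_{p,q+1}$ for all $p,q$. By induction this is
equivalent to the equalities in c).
\end{proof}

Note that equality holds for a direct sum if and only if it holds for each summand.

When $\te=\g_{0,0}$ is a Cartan subalgebra, a root $\gamma$ has a degree
$(p(\gamma),q(\gamma))=(\gamma(h_1),\gamma(h_2))$. We write $x_\gamma$ for a root
vector and $S_i$ for the set of roots occurring in $e_i$. The pair is then
distinguished if and only if $S_1\cup S_2$ spans $\te^*$.

\begin{Lemma}\label{trace}
Suppose that $\g_{0,0}$ is a Cartan subalgebra. Let $\Psi=-\Psi$ be a non-empty set
of roots such that the sum of its root spaces is stable under $x_{\pm\gamma}$ for
all $\gamma\in S_1\cup S_2$. Then $\Psi$ contains a root with $p,q\ge0$.
\end{Lemma}

\begin{proof}
Otherwise $pq<0$ on $\Psi$. Let $W\ne0$ be the sum of the root spaces of $\Psi$
with $p<0<q$. Since $x_{\pm\gamma}$ changes only one of $p,q$, it preserves $W$.
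So the coroot $\gamma^\vee$ has trace zero on $W$. Now $h_1$ is orthogonal to
$\te\cap Z(\ee)$, hence is a combination of these coroots. But its trace on $W$
is negative.
\end{proof}

\section{Labelled Dynkin diagrams}

Fix a Cartan subalgebra $\te$ and simple roots $\Pi$, identified with the nodes of
the Dynkin diagram and numbered as in Bourbaki. A \textbf{labelling} is a map
$\la:\Pi\to\{-1\}\cup\N$. We write $\B$ for the label $-1$, and $*$ for a label
which may be either $\B$ or $0$. Let $I$ be the set of nodes labelled $\B$, let
$\el$ be the corresponding Levi subalgebra, and put $M=\Pi\setminus I$.
Define $\hh$ by giving $\al\in I$ the degree $(-1,0)$ and $\mu\in M$ the degree
$(\la_\mu,1)$. Then $\g_{0,0}=\te$. Put $e_1=\sum_{\al\in I}x_{-\al}$.

For $\mu\in M$, let $\g(\mu)$ be the simple $\el$-module whose weights are the
roots in $\mu+\N I$. Such a root has \textbf{depth} $d$ if its height is $d+1$.
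Let $R_\mu$ be the set of those of depth $\la_\mu$, that is, of degree $(0,1)$.
The operator $\ad e_1$ lowers the depth by one. Let $\kappa_\mu(d)$ be the
dimension of its kernel in depth $d$.

\begin{Definition}
The labelling $\la$ is \textbf{admissible} if $\kappa_\mu(\la_\mu)\ne0$ for all
$\mu\in M$. A \textbf{pair of type $\la$} is a pair $(e_1,\sum_{\mu\in M}v_\mu)$,
where $0\neq v_\mu\in\g(\mu)$ has depth $\la_\mu$ and commutes with $e_1$.
We call $\la$ \textbf{wonderful} if some pair of type $\la$ is wonderful.
\end{Definition}

A pair of type $\la$ is integral and distinguished, with characteristic $\hh$.

\begin{Proposition}\label{type}
Let $\ee$ be an integral distinguished pair with $[e_1,\g_{p,0}]=\g_{p+1,0}$ for all
$p\ge0$, for instance a wonderful one. Then $\ee$ is conjugate to a pair of type
$\la$ for a unique $\la$.
\end{Proposition}

\begin{proof}
Declare a root positive if $q>0$, or if $q=0$ and $p<0$. Let $I$ be the set of
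simple roots with $q=0$. For $\al\in I$ the vector $x_{-\al}$ lies in
$[e_1,\g_{p,0}]$ for some $p\ge0$. As $\al$ is simple, this forces $p=0$ and
$-\al\in S_1$. Hence $S_1=-I$, and the torus can be used to normalize $e_1$.
Each root of $S_2$ involves exactly one simple root outside $I$, and the latter has
$q=1$. Every simple root outside $I$ arises in this way, because $S_1\cup S_2$
spans $\te^*$. So $\ee$ has type $\la=p|_\Pi$. Uniqueness follows from the
uniqueness of the characteristic.
\end{proof}

In particular, if $(e_1,e_2)$ is wonderful of type $\la$, then $(e_2,e_1)$
defines a wonderful labelling $\la^t$, the \textbf{transpose} of $\la$.

\begin{Proposition}\label{nec}
Let $\ee$ be a wonderful pair of type $\la$, and let $\mu\in M$.
\begin{itemize}
\item[a)] We have $\kappa_\mu(\la_\mu)=1$, and all pairs of type $\la$ are conjugate.
\item[b)] We have $S_2=\bigcup_{\nu\in M}R_\nu$, and this set is a basis of the
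root system $\{\gamma\mid p(\gamma)=0\}$.
\item[c)] Let $I_\mu$ be the union of the components of $I$ adjacent to $\mu$, and
let $1\le p\le\la_\mu$. Then $\kappa_\mu(\la_\mu-p)$ is at most the multiplicity
of $p$ as an exponent of $I_\mu$, with strict inequality if $p=1$.
\item[d)] The labelling obtained by deleting the node $\mu$ is wonderful.
\item[e)] For $p,q\in\N$,
$\dim Z_{p,q}(\ee)=n_{p,q}-n_{p+1,q}-n_{p,q+1}+n_{p+1,q+1}$.
\end{itemize}
\end{Proposition}

\begin{proof}
We use Lemma \ref{socle} and its notation. By \cite{K}, $K_{0,0}$ is the centre of
$\el$, and for $p\geq1$ each component of $I$ contributes to $\dim K_{p,0}$ the
multiplicity of $p$ among its exponents.

The space $K_{0,0}$ has dimension $|M|$ and maps onto $K_{0,1}$, whose dimension is
$\sum\kappa_\mu(\la_\mu)$. The central torus of the Levi subgroup rescales the
$v_\mu$ independently. This proves a).

Since $[e_2,\g_{0,q}]=\g_{0,q+1}$ for $q\geq0$, part b) follows as in the proof of
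Proposition \ref{type}.

The map $z\mapsto[v_\mu,z]$ sends $K_{p,0}$ onto $K_{p,1}\cap\g(\mu)$. It kills the
contributions of the components outside $I_\mu$, and also the part of $e_1$
supported on $I_\mu$. This proves c).

Consider the projection of $\bigoplus_{q\geq0}\g_{p,q}$ onto its intersection with
the Levi subalgebra of $\Pi\setminus\{\mu\}$. It is a homomorphism, it sends $e_2$
to $e_2-v_\mu$, and it has an $e_1$-equivariant section. So condition b) of Lemma
\ref{socle} passes to that subalgebra, which gives d).

Finally, e) follows from the surjectivity of $x$ on the quadrant and of $y$ on $K$.
\end{proof}

Thus \emph{orbits of integral wonderful distinguished pairs correspond bijectively
to wonderful labellings}, and transposition is an involution.

For a pair of type $\la$, write $h_1=s+c$, where $c$ is central in $\el$ and
$(e_1,2s,f)$ is a principal $\mathfrak{sl}_2$-triple of $\el$. We denote by $V_a$
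the simple $a$-dimensional module of this triple. Since $v_\mu$ is a highest weight
vector killed by $h_1$, we have
\begin{equation}\label{anti}
\mu(c)\le0\qquad\text{for all }\mu\in M.
\end{equation}

\begin{Lemma}[cf.\ {\cite[Section 3]{P1}}]\label{rect}
If every $v_\mu$ commutes with this triple, then $\ee$ is wonderful.
\end{Lemma}

\begin{proof}
Here $c=0$, so $\ee$ and $\hh$ come from two commuting triples. Each simple summand
of $\g$ under their sum contributes $1$ to both $\dim\g_{0,0}$ and $\dim Z_\N(\ee)$.
\end{proof}

\begin{Definition}\label{forkdef}
In type $D$ or $E$, let $\sigma_1,\dots,\sigma_r$ be an arm of the diagram, starting
at the branch node $\sigma_1$, and let $\al,\al'$ be the other two neighbours of
$\sigma_1$. The node $\mu=\sigma_d$ is a \textbf{fork} if $\la_\mu=d$ and
$\al,\al',\sigma_1,\dots,\sigma_{d-1}\in I$. It is a \textbf{good fork} if moreover
$\sigma_{d+1},\dots,\sigma_r$ have label $0$. We put
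$\beta=\al+\sigma_1+\dots+\sigma_d$ and $\beta'=\al'+\sigma_1+\dots+\sigma_d$.
\end{Definition}

\begin{Lemma}\label{fork}
In a wonderful labelling, every fork is good.
\end{Lemma}

\begin{proof}
The operator $\ad e_1$ maps $x_\beta$ and $x_{\beta'}$ into the same root space, so
it kills a combination of them. By Proposition \ref{nec} a), b), we get
$R_\mu=\{\beta,\beta'\}$. Hence $\sigma_{d+1}\notin I$, since otherwise
$\sigma_1+\dots+\sigma_{d+1}\in R_\mu$.

Suppose that $j>d$ is minimal with $\la_{\sigma_j}\ne0$. If $\sigma_j$ were in $M$,
then $\g(\sigma_j)$ would be some $V_a$ and its label would be $0$. So
$\sigma_j\in I$ and $j\geq d+2$. Delete the nodes of $M$ beyond $\sigma_j$. Then no
root of $S_2$ involves $\sigma_j$, although $p(\sigma_1+\dots+\sigma_j)=0$. This
contradicts Proposition \ref{nec} b).
\end{proof}

\section{Description of the positive quadrant via two filtrations}

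Let $\ee$ be a pair of type $\la$, and consider the condition
\begin{equation}\tag{S}
\text{every root $\gamma$ with $p(\gamma)=0$ lies in the span of $S_2$.}
\end{equation}
Roots of degree $(0,1)$ are simple in the root system of $Z(h_1)$. So (S) means
that $S_2$ is a basis of that root system, and it implies $S_2=\bigcup R_\mu$.

Assume (S), and let $U$ be the intersection of the spans of $S_1$ and $S_2$. It is
spanned by the differences of two roots lying in the same $R_\mu$, and its
dimension is
\[
m=|S_1|+|S_2|-\rk\g=\sum_{\mu\in M}(|R_\mu|-1).
\]
For $0\ne u\in U$, let $\ord_i(u)\ge1$ be the largest $k$ such that $u$ vanishes on
$\te\cap\ker(\ad e_i)^k$. This defines two filtrations of $U$. Choose a basis
$u_1,\dots,u_m$ adapted to both. We call the pairs
$[p_k,q_k]=[\ord_1(u_k),\ord_2(u_k)]$ the \textbf{bi-orders} of $\ee$. A root is
\textbf{inner} if $p,q\ge1$, and $N$ denotes the number of inner roots.

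\begin{Theorem}\label{crit}
Under condition {\rm(S)}, we have $N\le\sum_kp_kq_k$. A pair of type $\la$ is
wonderful if and only if it satisfies {\rm(S)} and $N=\sum_kp_kq_k$. In that case
$n_{p,q}=|\{k\mid p_k\ge p,\ q_k\ge q\}|$ for all $p,q\ge1$.
\end{Theorem}

\begin{proof}
Condition (S) is necessary by Proposition \ref{nec} b), so assume it. Then $e_2$ is
principal in $Z(h_1)$, and $[e_2,\g_{0,q}]=\g_{0,q+1}$ for $q\ge0$. By \eqref{anti},
the eigenvalues of $s$ on $\g_{p+1,q}$ are positive when $p,q\ge0$, so
$[e_1,\g_{p,q}]=\g_{p+1,q}$. Thus $\te$ generates the quadrant.

Let $p,q\ge1$. In the notation of Lemma \ref{socle}, the annihilator of $F_{p,q}$ in
$\te^*$ has dimension $n_{p,q}$. It is contained in the annihilator of
$F_{p,0}+F_{0,q}$, which is spanned by the $u_k$ with $p_k\ge p$ and $q_k\ge q$.
Now sum over $p,q$ and apply Lemma \ref{socle} c).
\end{proof}

Orders are computed as follows. Let $e$ be a sum of simple root vectors for a
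connected Dynkin diagram. By \cite{K}, the Cartan subalgebra has a basis $(t_j)$,
indexed by the exponents with multiplicity, such that the $t_j$ with $j<k$ span its
intersection with $\ker(\ad e)^k$. Hence $\ord_i(u)$ is the least $j$ such that
$u(t_j)\ne0$ for some $t_j$ of some component of $S_i$. A basis of $U$ is adapted
if, for each $i$ and $j$, its members with $\ord_i=j$ are linearly independent on
these $t_j$. We describe $t_j$ by its values on the simple roots. Always
$t_1=(1,\dots,1)$.

\begin{Lemma}\label{orders}
\begin{itemize}
\item[a)] For a chain $\gamma_1,\dots,\gamma_r$ of type $A$, one can take
$t_j=(i^{j-1})_i$. So the order of $\sum c_i\gamma_i$ is one more than the
multiplicity of $1$ as a root of $\sum c_iX^i$.
\item[b)] In type $D_r$, list first the two short arms and then the remaining chain,
starting from the branch node. One can take $t_j=(1,1,2^j-1,3^j-2^j,\dots)$ for odd
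$j\le2r-3$, and $(1,-1,0,\dots,0)$ for the remaining exponent $r-1$.
\item[c)] With the nodes in the order $1,3,4,\dots;2$, one can take
\[
t_4=(5,2,0,-2,-5;0),\quad t_5=(10,3,0,3,10;-5)\quad\text{in }E_6,
\]
and $t_5=(-35,-15,0,21,55,105;-5)$ in $E_7$.
\end{itemize}
\end{Lemma}

\begin{proof}
Since $(\ad e)^2t_1=0$, the $j$-th power of $t_1$ in the natural representation is
killed by $(\ad e)^{j+1}$. This gives a) and the first part of b). The last vector
in b) is the zero weight vector of the complement $V_{2r-1}$ of
$\mathfrak{so}_{2r-1}$ in $\mathfrak{so}_{2r}$.

For c), we check that $(\ad e)^{j+1}t_j=0$. Its component on a root of height $j+1$
depends only on the values of $t_j$ on the support of that root. On each subdiagram
of type $A$ or $D$, the given vector is a combination of the vectors of a) or b)
with exponent at most $j$. The only root of height at most $6$ with a support of
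another type is $\al_1+\dots+\al_6$. There the component is proportional to the value of
\[
3\al_1-15\al_3+30\al_4-15\al_5+3\al_6-6\al_2 .
\]
Up to sign, each coefficient counts the ways of building the root one node at a
time from the given node. This form vanishes on both vectors $t_5$.
\end{proof}

In type $E$ we write a root as the list of its nodes, with multiplicities as
exponents. Thus $234^25=\al_2+\al_3+2\al_4+\al_5$.

\begin{Example}
In $E_6$, let $\la_2=3$ and let all other labels be $\B$. Then $S_2$ consists of the
orthogonal roots $1234$, $2345$, $2456$, and (S) holds. The space $U$ is spanned by
$\al_1-\al_5$ and $\al_3-\al_6$, so the bi-orders are $[2,1]$ and $[3,1]$. The inner
roots are $2$, $24$, $234$, $245$. As $4<5$, the pair is not wonderful, although
$\te$ generates the quadrant. So generation alone is not sufficient, contrary to the
last theorem of Section 2 in the arXiv version of \cite{P1}. We do not use that theorem.
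\end{Example}

A labelling without positive labels satisfies (S) and has $m=N=0$. So all $2^{\rk\g}$
such labellings are wonderful.

\section{Types $D$, $G_2$ and $F_4$}

In types $A$, $B$, $C$, every admissible labelling is wonderful by Theorem \ref{Yu}.
The next result is the counterpart for labellings of \cite[Corollary 5.3 b)]{Y}. Its
proof does not use a classification of distinguished pairs in type $D$.

\begin{Proposition}\label{D}
Let $\la$ be an admissible labelling of $D_n$. Then $\la$ is wonderful, except
possibly when $\la_{n-1}=\la_n=\B$ and $M\ne\emptyset$. In that case, let $\mu=n-k$
be the largest node of $M$, and put $a_\nu=\la_\nu+\dots+\la_{n-1}$. Then $\la$ is
wonderful if and only if one of the following holds:
\begin{itemize}
\item[i)] $\la_\mu=k-1$ and $\la_j=0$ for all $j<\mu$;
\item[ii)] for each $\nu\in M$, either $a_\nu<0$ or $a_\nu=k-1$.
\end{itemize}
\end{Proposition}

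\begin{proof}
Let $V$ be the natural module, with weights $\pm\ep_i$. If exactly one of $n-1,n$ is
in $M$, these weights have distinct degrees, and they are all connected by the matrix
entries of $e_1,e_2$. So $\ee$ is distinguished in $\mathfrak{sl}(V)$. It is wonderful
there, hence also in the direct summand $\mathfrak{so}(V)$.

The case $M=\emptyset$ is covered by Lemma \ref{rect}. If $n-1,n\in M$, their labels
are $0$ and we put $k=1$. In all remaining cases $\ep_n$ has degree $(0,0)$.
If $k\ge2$ and $\la_\mu=k-1$, then $\mu$ is a fork, and ii) fails since $a_\mu=0$.
Here i) is necessary by Lemma \ref{fork} and sufficient by Lemma \ref{rect}.

Otherwise $\ee$ kills a non-isotropic vector $w\in V_{0,0}$. For $k=1$, take $w$ in
the kernel of $v_{n-1}+v_n$. For $k\ge2$, take $w$ in the kernel of $e_1$. Then
$\g(\mu)=(V_{2k-1}\oplus\langle w\rangle)\otimes V_a$ for some $a$, and $v_\mu$ lies
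in the first summand because $\la_\mu\ne k-1$.

So $\g=\mathfrak{so}(V')\oplus V'$ with $V'=w^\perp$, and $\ee$ is wonderful in
$\mathfrak{so}(V')$ by Theorem \ref{Yu}. By Lemma \ref{socle} c), $\ee$ is wonderful
in $\g$ if and only if the positive quadrant of $V'$ is generated by the line
$V'_{0,0}$ and its degrees form a rectangle. Each row of $V'$ is a single
$e_1$-string. Row $0$ runs from $p=1-k$ to $p=k-1$, and the higher rows end at the
values $p(\ep_\nu)=a_\nu$, for $\nu\in M\setminus\{n\}$. The map $e_2$ from one row to
the next is non-zero and commutes with $e_1$. Hence these values decrease weakly as
$q$ grows, and the map is injective when two consecutive values agree. The condition
is therefore ii), which is automatic for $k=1$.
\end{proof}

\begin{Proposition}\label{G}
In type $G_2$ every distinguished pair is wonderful. The admissible labellings are
the four labellings $(*,*)$.
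\end{Proposition}

\begin{proof}
Each $\g(\mu)$ is $V_1$, $V_2$ or $V_4$, so admissible labellings have no positive
label. Let $\ee$ be distinguished. If it is not integral, it is distinguished in
$\g_{\rm int}$, which has type $A_2$ or $A_1+A_1$, and Theorem \ref{Yu} applies.
If one $e_i$ is zero, then $h_i=0$, and the other member is a distinguished nilpotent
element with regular characteristic, hence principal. Otherwise $Z(h_2)$ has
semisimple rank one and contains $e_1\ne0$, so Proposition \ref{type} applies.
\end{proof}

\begin{Proposition}\label{F}
In type $F_4$, the wonderful labellings are the sixteen labellings $(*,*,*,*)$ and the
six labellings
\[
(0,2,\B,\B),\quad(\B,\B,\B,3),\quad(\B,1,\B,*),\quad(3,\B,\B,\B),\quad(0,\B,1,\B).
\]
The only other admissible labellings are $(\B,2,\B,\B)$ and $(\B,\B,1,\B)$.
\end{Proposition}

\begin{proof}
The modules $\g(\mu)$ which are reducible under the triple are the following:
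\begin{itemize}
\item $\mu=1$: $V_{10}\oplus V_4$;
\item $\mu=2$: $V_2\otimes V_3$, \ $V_5\oplus V_1$, \ $V_2\otimes(V_5\oplus V_1)$;
\item $\mu=3$: $V_2\otimes V_2$, \ $V_3\otimes V_2$;
\item $\mu=4$: $V_7\oplus V_1$.
\end{itemize}
This gives the list of admissible labellings. In this proof, roots are written by
their four coefficients.

Lemma \ref{rect} applies to $(0,2,\B,\B)$ and $(\B,\B,\B,3)$.

For $(\B,1,\B,0)$, the positive roots with $p\ge0$ are $0100$, $1100$, $0110$, $0001$,
$0111$. For $(\B,1,\B,\B)$ only the first three remain. In both cases (S) holds,
$N=1$, and the bi-order is $[1,1]$.

For $(3,\B,\B,\B)$, the positive roots with $p\geq0$ are three inner roots and the
orthogonal roots $1120$, $1111$, which form $S_2$. So $U$ is spanned by
$u=\al_3-\al_4$, and $\ord_2(u)=1$. In $I$, of type $C_3$, the form $u$ does not
vanish on the cube of $t_1=\frac12{\rm diag}(5,3,1,-1,-3,-5)$. So $\ord_1(u)=3$, and
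the labelling is wonderful. Its transpose has $|I|=2$, $N=3$ and $n_{2,1}=0$, so it
is $(0,\B,1,\B)$.

The last two labellings violate Proposition \ref{nec} b). For $(\B,2,\B,\B)$, the
vector $v_2$ lies in $V_2\otimes V_1$ and does not involve $1110\in R_2$. For
$(\B,\B,1,\B)$, the root $1120$ has $p=0$, while $S_2=\{0110,0011\}$.
\end{proof}

\begin{Example}
For a pair of type $(\B,\B,1,\B)$ in $F_4$, the centralizer contains $e_1$ and $e_2$.
It also has non-zero elements in degrees $(2,0)$, $(0,2)$ and $(1,2)$, because
$n_{2,0}=n_{1,2}=1$, $n_{0,2}=2$ and $n_{3,0}=n_{2,1}=n_{2,2}=n_{0,3}=n_{1,3}=0$.
Thus $\dim Z_\N(\ee)\ge5$.
\end{Example}

\section{Split labellings in type $E$}

\begin{Definition}
A \textbf{link} is a node $\mu$ with label $1$ which has exactly two neighbours
$\al,\al'$, both in $I$. We take $\al'$ to be the one further from the branch node,
and put $\beta=\mu+\al$, $\beta'=\mu+\al'$. The \textbf{block} of a link or a fork is
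the union of the supports of $\beta$ and $\beta'$. A labelling is \textbf{split} if
each node with a positive label is a link or a good fork, and their blocks are
pairwise disjoint.
\end{Definition}

\begin{Proposition}\label{split}
Split labellings are wonderful. Their number is $100$ in $E_6$, $214$ in $E_7$ and
$465$ in $E_8$.
\end{Proposition}

\begin{proof}
For a link or a good fork we have $R_\mu=\{\beta,\beta'\}$, and there is a single root
of depth $\la_\mu-1$. So $v_\mu$ exists and involves both $\beta$ and $\beta'$. There
is at most one fork. We use the notation of Definition \ref{forkdef} for it, and put
$L=r-d$.

\emph{The roots with $p\ge0$.} For a positive root $\gamma=\sum c_\delta\delta$, let
$p_\mu(\gamma)$ be the sum of $\la_\delta c_\delta$ over the block of $\mu$. We claim:
\begin{itemize}
\item if $p_\mu(\gamma)>0$, then $\gamma=\mu$ in the case of a link, and
$\gamma=\sigma_i+\dots+\sigma_j$ with $i\le d\le j$ in the case of a fork;
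\item if $p_\mu(\gamma)=0$, then the part of $\gamma$ on the block is
$c_\al\beta+c_{\al'}\beta'$.
\end{itemize}
For a link, this follows from $2c_\mu-c_\al-c_{\al'}\le1$, valid for $\gamma\ne\mu$.
For a fork, put $c_0=c_\al+c_{\al'}$, $c_i=c_{\sigma_i}$ and $c_{r+1}=0$, so that
$p_\mu(\gamma)=\sum_{i=0}^{d-1}(c_d-c_i)$. If $c_0=0$, the support of $\gamma$ is an
interval of the arm or misses the block, and the claim is clear. Let $c_0>0$. The
reflections in the $\sigma_i$ keep $\gamma$ positive and permute the differences
$c_i-c_{i+1}$ arbitrarily. The last difference is $c_r\ge0$, so all of them are
non-negative, and the claim follows.

Outside the blocks all labels are $\B$ or $0$. Hence (S) holds, and $N$ is the number
of links, plus $d(L+1)$ if there is a fork.

\emph{The links.} The elements $u_\mu=\al-\al'=\beta-\beta'$ form a basis of $U$.
Let $\mu$ be a link. The roots of $S_2$ which involve a node beyond $\mu$ are
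orthogonal to the other roots of $S_2$, so they form a union of components. The sum
of the coefficients on these roots is non-zero for $u_\mu$, and zero for the other
$u_\nu$. The same holds for $S_1$. Thus an element of $U$ with $\ord_1\ge2$ or
$\ord_2\ge2$ is a multiple of the element $u$ attached to the fork. Our basis is
therefore adapted, and each link has bi-order $[1,1]$.

\emph{The fork.} By Theorem \ref{crit}, it remains to show that $u$ has bi-order
$[d,L+1]$. If $d=1$, then $\al,\al'$ lie in different components of $I$. If $L=0$,
then $\beta,\beta'$ lie in different components of $S_2$. The corresponding order is
then $1$. Otherwise $u$ is the difference of two neighbours of a node, namely
$\sigma_1$ in $I$ or $\sigma_{d+1}$ in $S_2$. A third branch leaves this node, with
$l=d-2$ or $l=L-1$ nodes respectively, and the component branches nowhere else. We
must show that the order is $l+2$.

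If $l=0$, the component has type $A$. If $l\ge1$, one of $\al,\al'$ is $\al_2$, so one
of the two neighbours is an end node. For $l=1$ the component then has type $D$. If
$l\geq2$, then $\{\al,\al'\}=\{\al_2,\al_3\}$. The component has type $D_5$ or $E_6$ for
$l=2$, and $D_6$ or $E_7$ for $l=3$. In each case Lemma \ref{orders} gives the order
$l+2$.

Finally, we count separately the split labellings with no positive label, with links
only, and with a fork. The totals are $64+16+20$, $128+50+36$ and $256+136+73$.
\end{proof}

\section{Non-split labellings in type $E$}

We write a labelling of $E_8$ as $(\la_1,\la_3,\la_4,\la_5,\la_6,\la_7,\la_8;\la_2)$.
A labelling of $E_6$ or $E_7$ is extended to $E_8$ by zeros. Each of the two columns of
labellings in the following table has $29$ members.
\[
\begin{array}{r|l|l|l}
&\text{left}&\text{bi-orders of the left entry}&\text{right}\\ \hline
1&(*,*,\B,\B,2,\B,\B;*)&[2,1],[1,1]&(*,*,\B,1,\B,1,\B;*)\\
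2&(*,\B,\B,2,\B,\B,*;0)&[2,1],[1,2]&(*,\B,\B,\B,1,\B,*;2)\\
3&(0,0,\B,2,\B,\B,*;\B)&[2,1],[1,3]&(3,\B,\B,\B,1,\B,*;\B)\\
4&(0,\B,\B,\B,\B,\B,*;4)&[4,1],[2,2]&(0,2,\B,\B,1,\B,*;\B)\\
5&(\B,\B,2,\B,\B,0,0;0)&[2,3],[1,5]&(3,\B,\B,\B,\B,\B,5;\B)\\
6&(0,4,\B,\B,\B,\B,0;\B)&[4,3],[2,4]&(3,\B,\B,\B,\B,4,0;\B)\\
7&(\B,\B,\B,\B,\B,8,0;\B)&[8,3],[4,3]&(3,\B,\B,\B,3,0,0;\B)\\
8&(0,\B,\B,\B,2,\B,\B;2)&[2,1],[2,2],[1,3]&(3,\B,\B,\B,2,\B,\B;\B)\\
9&(0,\B,2,\B,\B,*,*;\B)&[2,1],[1,2],[1,3]&(\B,3,\B,\B,\B,*,*;\B)\\
10&(\B,\B,2,\B,0,0,0;\B)&[2,1],[1,4],[1,5]&(\B,\B,\B,\B,\B,5,\B;\B)\\
11&(\B,\B,\B,3,\B,0,0;\B)&[3,1],[2,3],[1,4]&(\B,\B,\B,\B,4,\B,0;\B)\\
12&(\B,\B,\B,3,\B,1,\B;\B)&[3,2],[2,3],[1,4],[1,6]&(\B,\B,\B,\B,\B,\B,0;6)\\
13&(\B,\B,3,\B,\B,\B,0;\B)&[3,2],[2,1],[2,3],[1,4],[1,5]&(\B,\B,\B,\B,5,\B,\B;\B)\\
14&(\B,\B,\B,4,\B,\B,0;\B)&[4,1],[3,2],[2,3],[2,5],[1,4]&(\B,5,\B,\B,\B,\B,\B;\B)
\end{array}
\]

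\begin{Theorem}\label{E}
The non-split wonderful labellings of $E_8$ are the $58$ labellings of the table. Those
of $E_6$ are the $6$ labellings whose extension is in the table. Those of $E_7$ are the
$23$ labellings whose extension is in the table, together with
\[
(\B,\B,2,\B,1,\B;\B)\quad\text{and}\quad(0,0,1,\B,1,\B;\B).
\]
\end{Theorem}

We first examine one node at a time. Below, $?$ stands for any label and $\circ$ for
any non-negative label.

\begin{Lemma}\label{local}
Let $\la$ be a wonderful labelling of $E_n$ in which some node with a positive label is
neither a link nor a fork. Then its extension to $E_8$ has one of the following forms:
\[
\begin{array}{lll}
(?,?,\B,\B,2,\B,\B;?)&(?,\B,\B,2,\B,\B,?;0)&(?,\circ,\B,2,\B,\B,?;\B)\\
(\B,\B,\B,3,\B,\B,\B;0)&(\B,\B,2,\B,\B,?,?;0)&(0,\B,2,\B,\B,?,?;\B)\\
(\B,\B,2,\B,\circ,?,?;\B)&(\B,\B,3,\B,\B,\B,?;\B)&(0,\B,\B,\B,\B,\B,?;4)\\
(\B,\B,\B,\B,\B,\B,0;6)&(\B,3,\B,\B,\B,?,?;\B)&(0,4,\B,\B,\B,\B,?;\B)\\
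(\B,5,\B,\B,\B,\B,\B;\B)&(\B,\B,\B,3,\B,\circ,?;\B)&(\B,\B,\B,4,\B,\B,0;\B)\\
(\B,\B,\B,\B,4,\B,0;\B)&(\B,\B,\B,\B,5,\B,\B;\B)&(\B,\B,\B,\B,\B,5,\B;\B)\\
(\B,\B,\B,\B,\B,8,0;\B).
\end{array}
\]
\end{Lemma}

\begin{proof}
Let $\mu$ be such a node. If $\mu=4$, then $\g(\mu)=V_a\otimes V_b\otimes V_c$, with
$a\le5$, $b\le3$, $c\le2$ coming from the three arms. If one factor is trivial, then
$\la_4=1$ gives a fork, and the only other possibility is $\la_4=2$ with $a\ge3$, $b=3$,
$c=1$. If no factor is trivial, then $\kappa_4(\la_4)=1$ forces $a\ne b$ and
$\la_4=\min(a,b)$. We obtain the four forms with $\la_4>0$.

If $\mu\ne4$, then $\g(\mu)=W\otimes V_a$. Here $W$ is a minuscule or trivial module for
the component of $I$ on the side of the branch node, and $V_a$ comes from the other side.
Counting the roots of each depth gives the depths of the highest weight vectors of the
triple in $W$. They are as follows when $W$ is reducible.
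\[
\begin{array}{l|l|l}
W&\mu&\text{depths}\\ \hline
\Lambda^2V_4,\ \Lambda^2V_5&2,3,5&0,2\\
\Lambda^2V_6,\ \Lambda^2V_7&2,3&0,2,4\\
\Lambda^3V_6&2&0,2,\underline3\\
\Lambda^3V_7&2&0,2,\underline3,\underline4,6\\
\Lambda^3V_8&2&0,2,\underline3,\underline4,\underline5,\underline6\\
D_4:\ V_7\oplus V_1&1,6&0,3\\
D_5:\ V_{11}\oplus V_5&1,6&0,3\\
D_5:\ V_9\oplus V_1&7&0,4\\
D_6:\ V_{11}\oplus V_1&8&0,5\\
D_6:\ \text{half-spin}&1&0,3,\underline5\\
D_7:\ \text{half-spin}&1&0,3,\underline5,\underline6,\underline9\\
E_6:\ V_{17}\oplus V_9\oplus V_1&7&0,4,8\\
E_7:\ V_{28}\oplus V_{18}\oplus V_{10}&8&0,5,\underline9
\end{array}
\]
In the rows with underlined entries we have $a=1$. These entries are excluded as labels
by Proposition \ref{nec} c), with $p=1$, $2$ or $4$.

A summand $V_w$ of $W$ with highest weight vector of depth $k$ yields highest weight
vectors of $\g(\mu)$ of depths $k+j$, for $0\le j<\min(w,a)$. The one of depth $k+j$
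involves only the depths at most $j$ of $V_a$. If $k>0$ and $j<a-1$, it therefore misses
the roots of depth $k-1$ in $W$ and $j+1$ in $V_a$. By Proposition \ref{nec} a), b), the
vector $v_\mu$ must have $k=0$ or $j=a-1$.

Let $k=0$. Then $j=1$ gives a link, so $(\mu,j)$ is $(6,2)$, $(5,2)$ or $(5,3)$. If
$\mu=5$ and $W$ is reducible, then $\kappa_5(2)=2$, which contradicts Proposition
\ref{nec} a) or c). We obtain the first four forms.

Let $k>0$. Then $\la_\mu=k+a-1$ and $a\le w$. If $a=1$ and $k$ is the first positive depth
in its row, then $\mu$ is a fork. The other choices give the last eleven forms. In all the
forms, we have written $0$ for a node of $M$ whose module is simple under the triple.
\end{proof}

\begin{Proposition}\label{only}
Every non-split wonderful labelling of $E_n$ is listed in Theorem \ref{E}.
\end{Proposition}

\begin{proof}
The forms in Lemma \ref{local} are mutually exclusive. So their undetermined entries can
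only be $\B$, $0$, links or good forks. If none of these forms occurs, then two blocks
meet. This happens for links at $3$ and $5$, for links at $5$ and $7$, for a link at $6$
with a fork at $1$, $2$, $3$ or $4$, and for a fork at $1$ with a fork at $6$, $7$ or $8$.
Filling in all these possibilities gives the labellings of the theorem's table and those
in the four groups below, which we now exclude in $E_8$.

\smallskip
1. In each of the following cases, the root shown has $p=0$. The linear form in the
coefficients $c_i$ vanishes on every $R_\mu$ but not on that root. So (S) fails.
\[
\begin{array}{l|l|l}
\la&\text{root}&\text{linear form}\\ \hline
(\B,1,\B,\B,2,\B,\B;\B)&23456&c_2\\
(\B,\B,\B,\B,2,\B,\B;2)&123456&c_1\\
(\B,0,\B,2,\B,\B,*;\B)&1345&c_1\\
(\B,1,\B,2,\B,\B,*;\B)&23456&c_2+c_6-c_5\\
(\B,\B,\B,3,\B,\B,\B;0)&234^25&c_1+c_6-c_5\\
(\B,\B,2,\B,\B,\B,*;0)&234^2567&c_7\\
(\B,\B,2,\B,\B,0,\B;0)&234^25678&c_8\\
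(\B,\B,2,\B,\B,1,\B;0)&1234^25^267&c_1+c_5-c_4\\
(\B,\B,2,\B,0,\B,*;\B)&4567&c_7\\
(\B,\B,2,\B,0,0,\B;\B)&45678&c_8\\
(\B,\B,2,\B,1,\B,\B;\B)&234^25678&c_8\\
(\B,\B,3,\B,\B,\B,\B;\B)&234^25678&c_8\\
(0,4,\B,\B,\B,\B,\B;\B)&123^24^25^2678&c_8\\
(\B,\B,\B,3,\B,0,\B;\B)&45678&c_8\\
(\B,1,\B,1,\B,?,?;\B)&2345&c_2\\
(\B,\B,1,\B,1,\B,*;0)&1234^256&c_1\\
(0,0,1,\B,1,\B,\B;\B)&123^24^35^26^278&c_8
\end{array}
\]

2. Suppose that one of the next four labellings is wonderful. In the last two, first
delete those of the nodes $7,8$ which lie in $M$, and keep the component of the branch node.
\[
\begin{array}{l|c|c|c}
\la&\text{type of }S_2&q&n_{1,q},\ n_{1,q+1}\\ \hline
(\B,1,\B,\B,2,\B,\B;0)&A_5+A_1&1&3,\ 1\\
(\B,3,\B,\B,\B,1,\B;\B)&A_3+A_3&1&4,\ 2\\
(\B,1,\B,1,\B,?,?;0)&A_5&1&2,\ 1\\
(0,\B,1,\B,1,\B,*;0)&D_6&2&2,\ 1
\end{array}
\]
The number $n_{0,q}-n_{0,q+1}$ is the multiplicity of $q$ as an exponent of $S_2$. In the
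first three cases, Proposition \ref{nec} e) gives $Z_{0,1}(\ee)=0$, although this space
contains $e_2$. In the fourth it gives a negative dimension.

\smallskip
3. Deleting the node $1$ from $(0,\B,2,\B,\B,1,\B;\B)$ gives a labelling of $D_7$ with
$k=2$ whose numbers $a_\nu$ are $1$ and $0$. It is not wonderful, by Proposition \ref{D}.

\smallskip
4. For the labellings
\[
(0,2,\B,\B,2,\B,\B;\B),\quad(\B,\B,2,\B,1,\B,0;\B),\quad(0,0,1,\B,1,\B,0;\B),
\]
the set $\bigcup R_\mu$ has type $D_6$, $D_7$, $E_7$, and $m=3$, $4$, $2$ respectively. If one
of them were wonderful, its transpose would have $I$ of that type, and the same $m$. No form
in Lemma \ref{local} allows such an $I$. So all its positive nodes would be links or good
forks, and $m\le|M|$. As $|M|=2$, $1$, $1$ respectively, this is impossible.

\smallskip
Finally, let $n<8$. When the extension of $\la$ lies in group 1 or 2, the argument takes place
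inside $E_n$. The only extensions in groups 3 and 4 are the last two labellings of group 4.
They give the two additional labellings of $E_7$.
\end{proof}

\begin{Proposition}\label{left}
The labellings in the left column are wonderful, with the bi-orders stated.
\end{Proposition}

\begin{proof}
Lemma \ref{rect} applies to row 7. Its inner roots come from three copies of
$V_{17}\oplus V_9\oplus V_1$, with $q=1,2,3$. This gives the bi-orders by Theorem \ref{crit}.

For the other rows, we first check that $S_2=\bigcup R_\mu$. Realize $V_a$ as the polynomials
of degree less than $a$, with $e_1$ acting as the derivative, and $\Lambda^2V_a$ as
antisymmetric polynomials. The root vectors become monomials or antisymmetrized monomials.
The vectors $v_\mu$ with $\la_\mu>0$ are then the following translation invariant polynomials.
\[
\begin{array}{l|l|l}
\g(\mu)&v_\mu&\text{rows}\\ \hline
V_a\otimes V_b&(X-Y)^{\la_\mu}&1,2,3,5,8,12\\
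\Lambda^2V_a&(X-Y)^{\la_\mu+1}&4,6,8\\
V_a\otimes V_b\otimes V_2&(X-Y)^{\la_\mu-1}(X-T)&9,10,13\\
\Lambda^2V_5\otimes V_2&(X-Y)^3(X+Y-2T)&11,12\\
\Lambda^2V_5\otimes V_3&(X-Y)^3(X-T)(Y-T)&14
\end{array}
\]
On expanding them, one sees that every root of $R_\mu$ occurs.

Now set all stars equal to $0$. For each row we give $h_1$ in Bourbaki's coordinates. In these
coordinates the positive roots are $\ep_j\pm\ep_i$ for $i<j$, and
$\frac12(\ep_8+\sum_{i\le7}\pm\ep_i)$ with an even number of minus signs. From $h_1$ one reads
off $N$, and the number $N_0$ of positive roots with $p=0$.

We then give the diagram of $S_2$. Its components are separated by semicolons, and the two short
arms of a component of type $D$ are put in braces. Last comes a basis of $U$. Each element is
written by its coefficients on $S_2$, in the order displayed, and then in terms of $I$. It is
followed by its two orders, obtained from Lemma \ref{orders}.

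\Row{1} $h_1=(0,0,-1,-2,0,-1,-2,-6)$, $N_0=12$, $N=3$.\\
$S_2$: 1--3--456--2; 567; 678.
\begin{basis}
(0,0,1,0;-2;1)&\al_4-\al_5-\al_7+\al_8&[2,1]\\
(0,0,1,0;-1;0)&\al_4-\al_7&[1,1]
\end{basis}

\Row{2} $h_1=\frac12(1,-1,-3,1,-1,-3,-3,-11)$, $N_0=13$, $N=4$.\\
$S_2$: 1--345--2--456; 567--8.
\begin{basis}
(0,1,0,-2;1,0)&\al_3-\al_4-\al_6+\al_7&[2,1]\\
(0,1,0,-1;0,0)&\al_3-\al_6&[1,2]
\end{basis}

\Row{3} $h_1=\frac12(-1,-1,-3,1,-1,-3,-3,-9)$, $N_0=15$, $N=5$.\\
$S_2$: \{245, 456\}--3--1; 567--8.
\begin{basis}
(1,-2,0,0;1,0)&\al_2-\al_4-\al_6+\al_7&[2,1]\\
(1,-1,0,0;0,0)&\al_2-\al_6&[1,3]
\end{basis}

\Row{4} $h_1=\frac12(5,3,1,-1,-3,-5,-5,-15)$, $N_0=9$, $N=8$.\\
$S_2$: $234^25$--1--23456; 24567--8.
\begin{basis}
(-2,0,3;-1,0)&\al_3-2\al_4+2\al_6-\al_7&[4,1]\\
(1,0,-1;0,0)&\al_4-\al_6&[2,2]
\end{basis}

\Row{5} $h_1=\frac12(1,-1,3,1,-1,-1,-1,-5)$, $N_0=30$, $N=11$.\\
$S_2$: \{134, 345\}--2--456--7--8.
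\begin{basis}
(1,-2,0,1,0,0)&\al_1-\al_3-\al_5+\al_6&[2,3]\\
(1,-1,0,0,0,0)&\al_1-\al_5&[1,5]
\end{basis}

\Row{6} $h_1=\frac12(-5,3,1,-1,-3,-5,-5,-5)$, $N_0=20$, $N=20$.\\
$S_2$: \{$234^25$, 23456\}--1--34567--8.
\begin{basis}
(-2,3,0,-1,0)&\al_2-2\al_4+2\al_6-\al_7&[4,3]\\
(1,-1,0,0,0)&\al_4-\al_6&[2,4]
\end{basis}

\Row{8} $h_1=\frac12(3,1,-1,-3,1,-1,-3,-9)$, $N_0=15$, $N=9$.\\
$S_2$: \{456, 567\}--234--1; 245--678.
\begin{basis}
(0,0,1,0;-1,0)&\al_3-\al_5&[2,1]\\
(1,-2,1,0;-1,1)&\al_3+\al_4-2\al_5-\al_7+\al_8&[2,2]\\
(1,-1,0,0;0,0)&\al_4-\al_7&[1,3]
\end{basis}

\Row{9} $h_1=(0,-1,1,0,-1,-1,-1,-3)$, $N_0=22$, $N=7$.\\
$S_2$: 345--1--234--456--7--8; 245.
\begin{basis}
(1,0,-1,-1,0,0;1)&\al_5-\al_6&[2,1]\\
(1,0,-1,0,0,0;0)&\al_5-\al_2&[1,2]\\
(1,0,-3,2,0,0;0)&-3\al_2-2\al_3+3\al_5+2\al_6&[1,3]
\end{basis}

\Row{10} $h_1=(0,-1,1,0,0,0,0,-2)$, $N_0=37$, $N=11$.\\
$S_2$: 134--245--6--7--8 and 345, the latter joined to 6 (type $E_6$); 234.
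\begin{basis}
(1,1,0,0,0,-1;-1)&\al_1-\al_3&[2,1]\\
(0,1,0,0,0,-1;0)&\al_2-\al_3&[1,4]\\
(2,-5,0,0,0,3;0)&2\al_1-5\al_2+5\al_3-2\al_5&[1,5]
\end{basis}

\Row{11} $h_1=(0,-1,-2,1,0,0,0,-4)$, $N_0=21$, $N=13$.\\
$S_2$: \{3456, 8\}--7--2456--1345; 2345.
\begin{basis}
(-3,0,0,3,2;-2)&2\al_1+\al_2-3\al_3&[3,1]\\
(-1,0,0,1,0;0)&\al_2-\al_3&[2,3]\\
(1,0,0,-2,1;0)&\al_1-2\al_2+2\al_3-\al_6&[1,4]
\end{basis}

\Row{12} $h_1=(0,-1,-2,1,0,1,0,-3)$, $N_0=21$, $N=22$.\\
$S_2$: 2345--67--1345--2456--78--3456.
\begin{basis}
(-2,0,2,3,0,-3)&2\al_1+\al_2-3\al_3&[3,2]\\
(1,0,-1,-1,0,1)&\al_3-\al_1&[2,3]\\
(0,1,-3,3,-1,0)&-3\al_1+3\al_2-3\al_3+4\al_6-\al_8&[1,4]\\
(1,-5,10,-10,5,-1)&10\al_1-9\al_2+10\al_3-16\al_6+5\al_8&[1,6]
\end{basis}

\Row{13} $h_1=(0,-1,2,1,0,-1,-1,-2)$, $N_0=23$, $N=23$.\\
$S_2$: \{2345, 8\}--4567--1234--3456; 2456--1345.
\begin{basis}
(2,0,1,-1,-2;-1,1)&\al_5-2\al_6+\al_7&[3,2]\\
(1,0,0,-1,-1;0,1)&\al_5-\al_6&[2,1]\\
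(1,0,-1,-1,1;0,0)&-\al_1+\al_3+\al_5-\al_7&[2,3]\\
(2,0,-3,1,0;0,0)&\al_1+3\al_2+3\al_3-\al_5-3\al_6-3\al_7&[1,4]\\
(0,0,3,-5,2;0,0)&-5\al_1-5\al_2-3\al_3+5\al_5+5\al_6+3\al_7&[1,5]
\end{basis}

\Row{14} $h_1=(0,-1,-2,2,1,0,0,-2)$, $N_0=22$, $N=30$.\\
$S_2$: $234^25$--13456--24567--8--34567--12345; 23456.
\begin{basis}
(3,4,3,0,-3,-3;-4)&\al_1-\al_2-3\al_3+3\al_4&[4,1]\\
(1,0,-1,0,1,-1;0)&-\al_1-\al_2+\al_3+\al_4&[3,2]\\
(1,-2,1,0,0,0;0)&-2\al_1+2\al_2-\al_3+\al_4-\al_6+\al_7&[2,3]\\
(3,-10,10,0,-5,2;0)&-8\al_1+15\al_2-10\al_3+3\al_4-5\al_6+5\al_7&[2,5]\\
(3,-8,6,0,-1,0;0)&-8\al_1+9\al_2-6\al_3+3\al_4-3\al_6+5\al_7&[1,4]
\end{basis}

In every row, $N_0$ is the number of positive roots of the diagram $S_2$, so (S) holds.

Two basis elements share an order $j$ only in the cases below. We give their values on the
vectors $t_j$, omitting the components on which both vanish.
\[
\begin{array}{c|c|l}
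\text{row}&\text{order}&\text{values}\\ \hline
1&\ord_2=1&(1,-2,1),\ (1,-1,0)\\
8&\ord_1=2&(-2,0),\ (-3,1)\\
9&\ord_1=1&(-1,0,1),\ (-3,-2,5)\\
10&\ord_1=1&(-1,1,0),\ (7,-5,-2)\\
12&\ord_1=1&(-3,4,-1),\ (11,-16,5)\\
13&\ord_1=1&(4,3,-7),\ (-8,-5,13)\\
13&\ord_1=2&(0,-1),\ (1,-2)\\
14&\ord_1=2&(7,1),\ (41,5)
\end{array}
\]
The two vectors are independent each time, so all the bases are adapted. In every row
$N=\sum p_kq_k$, and Theorem \ref{crit} applies.

It remains to treat the stars. No inner root involves a starred node. So changing a star to
$\B$ makes $p$ negative on the positive roots involving that node, and moves the node from
$S_2$ to $I$. This preserves (S), $N$ and $U$. The bases of rows 1--4 and 9 keep their orders
and remain adapted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
For a wonderful labelling, let $s_i$ be the number of roots of $S_i$ which occur in the
expansion of some element of $U$. Transposition preserves $m$, exchanges $s_1$ and $s_2$, and
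reverses the bi-orders. A split labelling has $s_1=s_2=2m$.

Let $\la$ be in the left column. Some $R_\mu$ has at least three elements, so $s_2<2m$, and
$\la^t$ is not split. By Proposition \ref{only}, $\la^t$ is in the table. The reversed
bi-orders of $\la$ do not appear in the left column, except for row 2, where
$(s_1,s_2)=(4,3)$. So $\la^t$ is in the right column. Transposition is injective and both
columns have $29$ members. Hence the whole right column is wonderful.

Propositions \ref{only} and \ref{left} now give the result for $E_8$. For $E_6$ and $E_7$, the
labellings which extend to the table are wonderful by Proposition \ref{nec} d). The two
additional ones are wonderful by Lemma \ref{rect}.
\end{proof}

\section{Panyushev's conjecture}

We can now state the main result. Recall that each wonderful labelling determines a single
orbit of pairs.

\begin{Theorem}\label{main}
Let $\ee$ be any nilpotent pair in a semisimple Lie algebra $\g$, and put
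$\es=[\g_{\rm int},\g_{\rm int}]$. Then
\[
\dim Z_+(\ee)\ \ge\ \dim Z_\N(\ee)\ \ge\ \rk\g .
\]
We have $\dim Z_\N(\ee)=\rk\g$ if and only if $\ee$ is conjugate in $\es$ to a pair of type
$\la$, where on each component of the Dynkin diagram of $\es$ the labelling $\la$ is
\begin{itemize}
\item[a)] any admissible labelling, in types $A$, $B$, $C$ and $G_2$;
\item[b)] one of the wonderful labellings of Proposition \ref{D}, in type $D$;
\item[c)] one of the $22$ wonderful labellings of Proposition \ref{F}, in type $F_4$;
\item[d)] split, or one of the labellings of Theorem \ref{E}, in type $E$.
\end{itemize}
We have $\dim Z_+(\ee)=\rk\g$ if and only if, in addition, $\es=\g$. In types $G_2$, $F_4$,
$E_6$, $E_7$ and $E_8$, the pairs with $\dim Z_+(\ee)=\rk\g$ form $4$, $22$, $106$, $239$ and
$523$ orbits respectively.
\end{Theorem}

\begin{proof}
By Lemma \ref{socle}, $\dim Z_\N(\ee)\ge\dim\g_{0,0}\ge\rk\g$. The algebra $\g_{\rm int}$ is
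reductive of maximal rank, and its centre $\mathfrak c$ lies in $Z_{0,0}(\ee)$. Hence $e_i$ and
$h_i$ lie in $\es$, and $Z_\N(\ee)=\mathfrak c\oplus(Z_\N(\ee)\cap\es)$.

Suppose that $\dim Z_\N(\ee)=\rk\g$. Then $\g_{0,0}$ is a Cartan subalgebra and generates the
integral quadrant. So every root with degree in $\N^2$ lies in the span of $S_1\cup S_2$. Apply
Lemma \ref{trace} to the set of roots of $\g_{\rm int}$ outside this span: the set must be
empty. Thus $\ee$ is integral, distinguished and wonderful in $\es$. By Proposition \ref{type},
it is given by a wonderful labelling. These are the labellings in a)--d), by Theorem \ref{Yu}
and Sections 4--6.

Conversely, let $\ee$ have such a type in $\es$. Then $Z(\ee)\cap\es$ consists of nilpotent
elements and is normalized by $\hh$, so it is orthogonal to $\hh$ for the Killing form of
$\es$. Thus $\hh$ is a characteristic in $\es$, and
$\dim Z_\N(\ee)=\dim\mathfrak c+\rk\es=\rk\g$.

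Finally, suppose that $\g_{0,0}$ is a Cartan subalgebra and $\g_{\rm int}\ne\g$. By Lemma
\ref{trace}, some root outside $\g_{\rm int}$ has $p,q\ge0$. The sum of all such root spaces is
stable under $e_1$ and $e_2$, so it meets $Z(\ee)$ non-trivially. Hence
$Z_+(\ee)\ne Z_\N(\ee)$. The numbers of orbits in type $E$ are $100+6$, $214+25$ and $465+58$.
\end{proof}

For a distinguished pair, the condition on $\la$ in Theorem \ref{main} is therefore necessary
and sufficient for the pair to be wonderful.

\begin{Corollary}
Let $\g$ be simple. All distinguished nilpotent pairs in $\g$ are wonderful if and only if $\g$
has type $A$, $B$, $C$ or $G_2$.
\end{Corollary}

\begin{proof}
Sufficiency is Theorem \ref{Yu} and Proposition \ref{G}. In the other types, it is enough to
give an admissible labelling which is not wonderful. For $F_4$, see Proposition \ref{F}. In
types $D_n$ ($n\geq4$) and $E$, give the branch node the label $1$, its neighbours the label
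$\B$, and all other nodes the label $0$. This labelling is admissible and has a fork which is
not good.
\end{proof}

\begin{thebibliography}{CO}

\bibitem[B]{B} R.~K.~Brylinski, \emph{Limits of weight spaces, Lusztig's $q$-analogs, and
fiberings of adjoint orbits}, J. Amer. Math. Soc. \textbf{2} (1989), 517--533.

\bibitem[CO]{CO} J.~Cochoy and S.~Oudot, \emph{Decomposition of exact pfd persistence
bimodules}, arXiv:1605.09726.

\bibitem[EP]{EP} A.~G.~Elashvili and D.~I.~Panyushev, \emph{A classification of the principal
nilpotent pairs in simple Lie algebras and related problems}, J. London Math. Soc. \textbf{63}
(2001); arXiv:math/9909082.

\bibitem[G]{G} V.~Ginzburg, \emph{Principal nilpotent pairs in a semisimple Lie algebra, I},
Invent. Math. \textbf{140} (2000); arXiv:math/9903059.

\bibitem[K]{K} B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers
of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

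\bibitem[P1]{P1} D.~I.~Panyushev, \emph{Nilpotent pairs in semisimple Lie algebras and their
characteristics}, Internat. Math. Res. Notices (2000); arXiv:math/9906049, whose numbering we
follow.

\bibitem[P2]{P2} D.~I.~Panyushev, \emph{Nilpotent pairs, dual pairs, and sheets}, J. Algebra
\textbf{240} (2001); arXiv:math/9904014.

\bibitem[Y]{Y} R.~W.~T.~Yu, \emph{Centralizers of distinguished nilpotent pairs and related
problems}, arXiv:math/0101193.

\end{thebibliography}

\end{document}
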